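\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\vep}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\umo}{\overline{\mathrm{mo}}\,}
\newcommand{\lmo}{\underline{\mathrm{mo}}\,}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
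\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\title[Topological emergence of generic homeomorphisms]{A short proof that generic homeomorphisms have maximal topological emergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carvalho, Rodrigues and Varandas that a $C^0$-generic homeomorphism, conservative or not, of a compact manifold of dimension $n\geqslant 2$ has topological emergence $n$. One local construction serves both settings, and it uses no horseshoes, shadowing or specification. In the conservative setting the original statement also asserts that the upper limit defining the emergence is a limit. We show that this further assertion is false on the $2$-torus.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

On a compact manifold of dimension at least two, a $C^0$-generic homeomorphism has infinite topological entropy, by a theorem of Yano \cite{Yano}. To say how complicated such a map is, one therefore needs quantities that keep track of the scale of observation. One of them is the upper metric mean dimension, which Carvalho, Rodrigues and Varandas \cite{CRV1} showed to be generically maximal by refining Yano's pseudo-horseshoes. Another is the topological emergence of Berger and Bochi \cite{BB}, which counts the ergodic measures that can be told apart at a given resolution. A recent survey is \cite{Berger}.

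\smallskip

In \cite{CRV2}, Carvalho, Rodrigues and Varandas proved that the topological emergence is generically maximal as well, both among all homeomorphisms and among the conservative ones. The purpose of this note is to give a direct proof of that theorem. Statements from \cite{CRV2} are quoted and numbered as in its arXiv version.

\subsection{Topological emergence}

Let $f$ be a homeomorphism of a compact metric space $(X,d)$. We write
$$\cM_f^{\mathrm{per}}(X)\,\subset\,\cM_f^{\mathrm{erg}}(X)\,\subset\,\cM_f(X)\,\subset\,\cM_1(X)$$
for the sets of periodic, ergodic, invariant and arbitrary Borel probability measures, where a periodic measure is the uniform distribution on a periodic orbit. The distance $\cD$ on $\cM_1(X)$ will be a Wasserstein metric $W_p$, with $1\leqslant p<+\infty$, or the L\'evy--Prokhorov metric $\LP$ (see Subsection~\ref{ss:metrics}).

\begin{definition}
For $Y\subset\cM_1(X)$, let $S_Y(\vep)$ be the largest number of elements of $Y$ with mutual distances at least $\vep$. The \emph{upper metric order} of $Y$ is
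$$\umo(Y,\cD)\,=\,\limsup_{\vep\,\to\,0^+}\,\frac{\log\log S_Y(\vep)}{-\log\vep},$$
with the convention $\log\log1=0$. The corresponding lower limit is denoted by $\lmo(Y,\cD)$, and the limit, if it exists, by $\mathrm{mo}\,(Y,\cD)$. The \emph{topological emergence} of $f$ is
$$\mathcal E_{\mathrm{top}}(f)\,=\,\umo(\cM_f^{\mathrm{erg}}(X),\cD).$$
\end{definition}

\subsection{Main results}

From now on $X$ is a compact smooth manifold of dimension $n\geqslant2$, possibly with boundary, and $d$ is compatible with the smooth structure, so that smooth charts are locally bi-Lipschitz. We use this hypothesis on $d$ in only two ways. As $\vep\to0$, the manifold is covered by $O(\vep^{-n})$ balls of radius $\vep$, and every nonempty open set $U$ contains at least $c_U\,\vep^{-n}$ disjoint balls of radius $\vep$, for some $c_U>0$.

A finite Borel measure on a compact manifold is an \emph{$\mathbb{OU}$-measure} if it has no atoms, is positive on nonempty open sets and vanishes on the boundary. Fix an $\mathbb{OU}$-probability measure $\mu$ on $X$. The group $\Homeo(X,d)$ of homeomorphisms of $X$ and its subgroup $\Homeo_\mu(X,d)$ of $\mu$-preserving elements are complete for the uniform distance between maps and between their inverses, so both are Baire spaces.

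\begin{maintheorem}[Carvalho, Rodrigues and Varandas]\label{thm:1}
Let $\cH$ be either $\Homeo(X,d)$ or $\Homeo_\mu(X,d)$. There is a dense $G_\delta$ subset $\mathfrak R$ of $\cH$ such that, for $\cD=W_p$ with any $p\geqslant1$ and for $\cD=\LP$,
$$\umo(\cM_f^{\mathrm{erg}}(X),\cD)\,=\,\umo(\cM_f^{\mathrm{per}}(X),\cD)\,=\,\dim X\qquad\forall\,f\in\mathfrak R.$$
\end{maintheorem}

The proof in \cite{CRV2} starts from the coherent pseudo-horseshoes of \cite{CRV1} and then splits in two. In the conservative setting it combines a lower bound for convex sets of measures \cite[Theorem~1.6]{BB} with the genericity of the specification property, whose proof in \cite{GL} rests on the annulus theorem. In the non-conservative setting it perturbs a pseudo-horseshoe into a smooth horseshoe. It then uses specification there to produce periodic orbits indexed by a binary code, and makes them permanent by the methods of \cite{DF}.

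We keep the idea of permanent periodic orbits indexed by a code, but we do not need an invariant set in which to look for them. Take a small ball that returns to itself, and let $q$ be its first return time. In dimension at least two, a perturbation inside the ball lets us prescribe the return map on any finite subset of its domain. We can thus create, at once, any number of periodic orbits visiting whichever tiny sub-balls we choose. Each of them spends the fraction $1/q$ of its time in the ball. Since $q$ is fixed before the scale $\vep$, it affects only the constants. The perturbations preserve $\mu$, so the two settings need not be distinguished.

Besides Baire's theorem, the proof quotes three classical facts: the homeomorphic measures theorem for a cube, the Poincar\'e--Miranda form of Brouwer's theorem and a tail bound for the binomial distribution. It is complete at the end of Section~\ref{sec:proof1}.

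\smallskip

Theorem~\ref{thm:1} differs from \cite[Theorem~2]{CRV2} in one respect. The conservative half of that result is written with $\mathrm{mo}$ instead of $\overline{\mathrm{mo}}$, so it also asserts that the lower metric order is $\dim X$. The argument given there, through \cite[Lemma~2.6]{CRV2}, controls only a sequence of scales, which yields the upper limit. We do not prove the assertion about the lower limit, because it is false.

\begin{maintheorem}\label{thm:2}
Let $X=\mathbb R^2/\mathbb Z^2$ with the flat metric, let $\mu$ be the area and let $p\geqslant1$. Denote by $\cH^+$ the nonempty open subset of $\Homeo_\mu(X,d)$ formed by the orientation preserving maps. Then a $C^0$-generic $f\in\cH^+$ satisfies
$$\lmo(\cM_f^{\mathrm{erg}}(X),W_p)\,\leqslant\,\lmo(\cM_f(X),W_p)\,\leqslant\,1\,<\,2\,=\,\umo(\cM_f^{\mathrm{erg}}(X),W_p).$$
\end{maintheorem}

Hence the upper limit in Theorem~\ref{thm:1} cannot be replaced by a limit. Theorem~\ref{thm:2} is proved in Section~\ref{sec:proof2} and plays no part in the proof of Theorem~\ref{thm:1}.

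\section{Preliminaries}

The lemmas in this section are known. We prove them so that the whole argument can be read here. Composition of maps is written as a product.

\subsection{Metrics on $\cM_1(X)$}\label{ss:metrics}

The distance $W_p(\nu,\nu')$ is the infimum of $\big(\int d(x,y)^p\,d\pi\big)^{1/p}$ over all couplings $\pi$ of $\nu$ and $\nu'$. The distance $\LP(\nu,\nu')$ is the infimum of the $\vep>0$ such that $\nu(E)\leqslant\nu'(E^\vep)+\vep$ and $\nu'(E)\leqslant\nu(E^\vep)+\vep$ for every Borel set $E$, where $E^\vep$ is the $\vep$-neighborhood of $E$. One has (cf.\ \cite[Subsection~1.2]{BB})
\begin{equation}\label{eq:compare}
W_1\leqslant W_p\qquad\text{and}\qquad W_1\leqslant(1+\diam X)\,\LP.
\end{equation}
It is immediate from the definitions that convex combinations satisfy
\begin{equation}\label{eq:convex}
\cD\Big(\sum_i t_i\nu_i,\,\sum_i t_i\nu_i'\Big)\,\leqslant\,\max_i\,\cD(\nu_i,\nu_i').
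\end{equation}
Upper bounds on metric orders come from the usual rounding argument (cf.\ \cite{BGV} and \cite[Theorem~1.3]{BB}).

\begin{lemma}\label{le:upper}
Let $s>0$ and suppose that $\Gamma\subset\cM_1(X)$ is covered by $O(\vep^{-s})$ balls of radius $\vep$ as $\vep\to0$. Then the closed convex hull $\cK$ of $\Gamma$ satisfies $\umo(\cK,\cD)\leqslant s$. In particular, $\umo(\cM_1(X),\cD)\leqslant n$.
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_K$ be the centers of the balls and put $M=\lceil K\vep^{-p}\rceil$, with $p=1$ if $\cD=\LP$. By \eqref{eq:convex}, every element of $\cK$ is within $\vep$ of a convex combination $\sum t_i\gamma_i$. Round $t_1,\dots,t_{K-1}$ down to multiples of $1/M$ and add the excess to $t_K$. This displaces a mass of at most $\vep^p$, so it moves the measure by at most $(1+\diam X)\,\vep$. Thus $\cK$ is covered by $(M+1)^K$ balls of radius $O(\vep)$, and $K\log(M+1)=O(\vep^{-s}\,|\log\vep|)$. For the last assertion, let $\Gamma$ be the set of Dirac measures.
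\end{proof}

\subsection{Local perturbations}

We recall the homeomorphic measures theorem of von Neumann, Oxtoby and Ulam. It will be applied to a cube and, in Section~\ref{sec:proof2}, to a planar annulus.

\begin{theorem}[\cite{OU}; see also \cite{AP,Fathi}]\label{thm:OU}
Given two $\mathbb{OU}$-measures of equal total mass on a compact connected manifold, there is a homeomorphism of the manifold that fixes the boundary pointwise and sends the first measure to the second.
\end{theorem}

Let $x$ be an interior point of $X$. In a smooth chart, the cubes centered at $x$ have disjoint boundaries, so one of them has $\mu$-null boundary. Applying Theorem~\ref{thm:OU} to it, and then translating and rescaling, we get topological coordinates near $x$ in which $x=0$ and $\mu$ is the Lebesgue measure. We call them a \emph{$\mu$-chart} at $x$. Such a chart need not be Lipschitz, and we never use it to estimate $d$.

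For an open set $V\subset X\setminus\partial X$, let $\cG(V)$ be the group of $\mu$-preserving homeomorphisms of $X$ that are the identity outside a compact subset of $V$. If $f\in\cH$ and $h\in\cG(V)$, then $hf\in\cH$ for either choice of $\cH$. Moreover, $hf$ tends to $f$ as $\diam V\to0$, uniformly in $h$. If $f^j(V)\cap V=\emptyset$ for $0<j<q$, then
\begin{equation}\label{eq:return}
(hf)^j=f^j\quad(0\leqslant j<q)\qquad\text{and}\qquad(hf)^q=hf^q\qquad\text{on }V.
\end{equation}
The next lemma goes back to \cite{OU}.

\begin{lemma}\label{le:finite}
If $V\subset X\setminus\partial X$ is open and connected, then every bijection between two finite subsets of $V$ extends to an element of $\cG(V)$.
\end{lemma}

\begin{proof}
Let $x\in V$ and let $y$ be close to $x$. In a $\mu$-chart at $x$, take a closed Euclidean ball inside $V$ that is centered at the midpoint of $x$ and $y$ and has both points in its interior. Fix a $2$-plane containing $x$ and $y$. Rotate each concentric sphere parallel to this plane, by an angle that depends continuously on the radius, equals $\pi$ on the sphere through $x$ and $y$, and vanishes on the boundary of the ball. This gives an element of $\cG(V)$ sending $x$ to $y$. So the orbits of $\cG(V)$ in $V$ are open and, as $V$ is connected, $\cG(V)$ is transitive.

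Since $n\geqslant2$, removing finitely many points from $V$ leaves it connected. We may therefore move the given points one at a time, each time in the complement of those already in place.
\end{proof}

\subsection{Permanent periodic orbits}

Daalderop and Fokkink \cite{DF} showed that a conservative perturbation can make a periodic orbit permanent, and Akin \cite{Akin} gave a direct construction that avoids the annulus theorem. The proof below is in the same spirit: it stretches a thin box across itself. We use the Poincar\'e--Miranda theorem \cite{Kulpa}: \emph{a continuous map from a box in $\mathbb R^n$ to $\mathbb R^n$ has a zero if, for each $j$, its $j$th coordinate is positive on one of the two faces orthogonal to the $j$th axis and negative on the other.}

\begin{lemma}\label{le:permanent}
Let $x$ be a periodic point of $f\in\cH$ with least period $m$, and let $V\subset X\setminus\partial X$ be an open neighborhood of $x$. There is $h\in\cG(V)$ such that $g^m$ has a fixed point in $V$ for every $g$ close enough to $hf$.
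\end{lemma}

\begin{proof}
Shrink $V$ so that it lies in a $\mu$-chart at $x$ and $f^j(V)\cap V=\emptyset$ for $0<j<m$. We work in this chart. Let $Q$ be an open cube centered at $0$ with $\overline Q\subset V$, and let $\chi$ be a smooth function with compact support in $V$ that equals $1$ on $Q$. The vector field
$$\sum_{j=2}^n\Big(\partial_j(\chi\,y_1y_j)\,e_1-\partial_1(\chi\,y_1y_j)\,e_j\Big)$$
is divergence free, so its flow $\varphi_t$ lies in $\cG(V)$. On $Q$ it agrees with the generator of the linear flow $A_t=\mathrm{diag}\,(e^{(n-1)t},e^{-t},\dots,e^{-t})$. Each coordinate is monotone along the orbits of $A_t$, so an orbit segment with both ends in $Q$ stays in $Q$. Therefore
\begin{equation}\label{eq:linear}
z\in Q\ \text{ and }\ A_tz\in Q\quad\Longrightarrow\quad\varphi_t(z)=A_tz.
\end{equation}

Take $a>0$ so small that the segment from $-ae_1$ to $ae_1$ and its image under $f^m$ lie in $Q$. By Lemma~\ref{le:finite}, there is $h_0\in\cG(Q)$ such that $\psi=h_0f^m$ fixes both ends of the segment. Note that $\psi$ still maps the segment into $Q$. For small $b>0$, the box $R=[-a,a]\times[-b,b]^{n-1}$ and its image $\psi(R)$ lie in $Q$, and $\pm\psi_1>0$ on the face $R^\pm=R\cap\{y_1=\pm a\}$. We may then fix $t$ so large that
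\begin{equation}\label{eq:cross}
\psi(R)\subset Q,\qquad\pm(A_t\psi)_1>a\ \text{ on }R^\pm,\qquad|(A_t\psi)_j|<b\ \text{ on }R\quad(2\leqslant j\leqslant n).
\end{equation}

Put $h=\varphi_th_0$. By \eqref{eq:return}, $\varphi_t^{-1}(hf)^m=\psi$ on $R$. The conditions \eqref{eq:cross} are open, so they also hold for $\psi'=\varphi_t^{-1}g^m$ whenever $g$ is close to $hf$. The Poincar\'e--Miranda theorem, applied to $A_t\psi'-\mathrm{id}$, gives $y\in R$ with $A_t\psi'(y)=y$. Both $\psi'(y)$ and $y$ lie in $Q$, so \eqref{eq:linear} yields $g^m(y)=\varphi_t(\psi'(y))=y$.
\end{proof}

\begin{corollary}\label{cor:permanent}
Let $\cU\subset\cH$ be open, $f\in\cU$ and $\vep>0$. Let $\nu_1,\dots,\nu_r$ be the measures of distinct periodic orbits of $f$, each meeting $X\setminus\partial X$. There is a nonempty open set $\cV\subset\cU$ such that every $g\in\cV$ has periodic measures $\nu_1',\dots,\nu_r'$ with $W_1(\nu_i,\nu_i')<\vep$ for all $i$.
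\end{corollary}

\begin{proof}
We argue by induction on $r$, the case $r=0$ being trivial. Let $x\notin\partial X$ be a point of the first orbit, with least period $m$. The measure $\frac1m\sum_{j=0}^{m-1}\delta_{g^j(y)}$ depends continuously on $(g,y)$. After shrinking $\cU$ around $f$, we may thus choose an open neighborhood $V\subset X\setminus\partial X$ of $x$ such that this measure is at distance less than $\vep$ from $\nu_1$ for all $(g,y)\in\cU\times V$. Shrink $V$ so that it misses the other orbits and $hf\in\cU$ for all $h\in\cG(V)$.

Lemma~\ref{le:permanent} gives $h\in\cG(V)$ and an open neighborhood $\cU_1\subset\cU$ of $hf$ whose elements all have a suitable $\nu_1'$. Since $\nu_2,\dots,\nu_r$ are still periodic measures of $hf$, the induction hypothesis applies to $\cU_1$ and $hf$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:proof1}

For $g\in\cH$, let $P_g(\vep)$ be the largest number of periodic measures of $g$ with mutual $W_1$-distances at least $\vep$.

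\subsection{Prescribed periodic orbits}

\begin{proposition}\label{prop:main}
For every nonempty open set $\cU\subset\cH$ there is $c>0$ with the following property. For each sufficiently small $\vep>0$, there is a nonempty open set $\cV\subset\cU$ such that
$$P_g(\vep)\,\geqslant\,\exp(c\,\vep^{-n})\qquad\forall\,g\in\cV.$$
\end{proposition}

\begin{proof}
\emph{Step 1. The return time.} Fix $f\in\cU$ and a non-wandering point of $f$, which exists because $X$ is compact. Let $V_0$ be an open coordinate ball or half-ball around this point, and put $V=V_0\setminus\partial X$. Then $V$ is connected, and we take it so small that $hf\in\cU$ for all $h\in\cG(V)$.

For some $j\geqslant1$ the open set $V_0\cap f^{-j}(V_0)$ is nonempty. As $\partial X\cup f^{-j}(\partial X)$ is nowhere dense, $V\cap f^{-j}(V)$ is nonempty too. Let $q\geqslant1$ be the least integer for which
$$U\,=\,V\cap f^{-q}(V)$$
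is nonempty. None of $V$, $q$ and $U$ depends on $\vep$.

\smallskip

\emph{Step 2. The code.} Put $\rho=24\,q\,\vep$. For small $\vep$, the open set $U$ contains pairwise disjoint balls $B(z_1,2\rho),\dots,B(z_N,2\rho)$ with $N\geqslant c_0\,\vep^{-n}$, where $c_0>0$ does not depend on $\vep$.

We use the Gilbert--Varshamov argument, as in \cite[Theorem~1.6]{BB}. Let $\cJ$ be a maximal family of nonempty subsets of $\{1,\dots,N\}$ whose pairwise symmetric differences have more than $N/4$ elements. Every nonempty subset differs from some member of $\cJ$ in at most $N/4$ elements. By Hoeffding's inequality \cite{Hoeffding}, $\sum_{j\leqslant N/4}\binom Nj\leqslant2^Ne^{-N/8}$. Hence
\begin{equation}\label{eq:count}
\#\cJ\,\geqslant\,\frac{2^N-1}{2^Ne^{-N/8}}\,\geqslant\,\frac12\,e^{N/8}.
\end{equation}

\smallskip

\emph{Step 3. The orbits.} For each $I\in\cJ$, form a set $F_I$ by choosing one point in each ball $B(z_i,\rho)$ with $i\in I$. The balls are infinite, so the sets $F_I$ can be taken pairwise disjoint. Let $\sigma$ be a permutation of $F=\bigcup_IF_I$ whose cycles are the sets $F_I$. Both $F$ and $f^q(F)$ lie in $V$, so Lemma~\ref{le:finite} provides $h\in\cG(V)$ with
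$$hf^q=\sigma\quad\text{on }F.$$
By \eqref{eq:return}, the set $F_I$ lies on a single periodic orbit $O_I$ of $hf$. This orbit has $q\,\#I\leqslant qN$ points, and $O_I\cap V=F_I$. Let $\nu_I$ be its periodic measure.

\smallskip

\emph{Step 4. Separation.} Let $I\neq J$ belong to $\cJ$. Exchanging them if necessary, we have $\#(I\setminus J)\geqslant N/8$. If $i\in I\setminus J$, then $O_J$ misses $B(z_i,2\rho)$, so the point of $F_I$ in $B(z_i,\rho)$ is at distance at least $\rho$ from $O_J$. That point has $\nu_I$-mass at least $1/(qN)$. Consequently,
$$W_1(\nu_I,\nu_J)\,\geqslant\,\int d(y,O_J)\,d\nu_I(y)\,\geqslant\,\frac N8\cdot\frac1{qN}\cdot\rho\,=\,3\vep.$$
Now apply Corollary~\ref{cor:permanent} to $hf\in\cU$ and the measures $\nu_I$. It gives a nonempty open set $\cV\subset\cU$ on which $P_g(\vep)\geqslant\#\cJ$. By \eqref{eq:count}, the proposition holds with $c=c_0/9$.
\end{proof}

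\subsection{Estimate of the topological emergence}

For $k\in\mathbb N$, let $\cO_k$ be the interior of
$$\Big\{g\in\cH\colon\ P_g(\vep)\geqslant\exp\big(\vep^{-n+1/k}\big)\ \text{ for some }\vep\in\,]0,1/k[\,\Big\}.$$
Given $c>0$, one has $c\,\vep^{-n}\geqslant\vep^{-n+1/k}$ for all small $\vep$. So $\cO_k$ is dense by Proposition~\ref{prop:main}, and $\mathfrak R=\bigcap_k\cO_k$ is a dense $G_\delta$ subset of $\cH$. For $f\in\mathfrak R$, the definition of $\cO_k$, the inequalities \eqref{eq:compare} and Lemma~\ref{le:upper} give
$$n\,\leqslant\,\umo(\cM_f^{\mathrm{per}}(X),W_1)\,\leqslant\,\umo(\cM_f^{\mathrm{per}}(X),\cD)\,\leqslant\,\umo(\cM_f^{\mathrm{erg}}(X),\cD)\,\leqslant\,\umo(\cM_1(X),\cD)\,\leqslant\,n.$$
This proves Theorem~\ref{thm:1} in both settings. \qed

\section{Proof of Theorem~\ref{thm:2}}\label{sec:proof2}

Here $X=\mathbb R^2/\mathbb Z^2$, $\mu$ is the area and $\cD=W_p$. We approximate any $f\in\cH^+$ by a map that permutes the squares of a grid and turns them irrationally, except in an arbitrarily thin neighborhood of the grid lines. At the scale of that neighborhood, its invariant measures are no more numerous than the measures on a curve.

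For $k\geqslant2$, divide $X$ into closed squares $C_1,\dots,C_{k^2}$ of side $1/k$, and put $\Sigma=\bigcup_i\partial C_i$. A \emph{loop} is the image of some $\partial C_i$ under a homothety of ratio in $[0,1]$ about the center of $C_i$. Each loop carries its normalized length measure, which is a Dirac measure when the ratio is $0$. Let $\Gamma_k$ consist of these measures and of the Dirac measures at points of $\Sigma$, and let $\cK_k$ be its closed convex hull. Coupling concentric loops radially, we see that $\Gamma_k$ is a finite union of Lipschitz curves in $(\cM_1(X),W_p)$. By Lemma~\ref{le:upper},
\begin{equation}\label{eq:K}
\umo(\cK_k,W_p)\,\leqslant\,1.
\end{equation}

\subsection{Maps with few invariant measures}

We need a planar variant of the local modification lemma of \cite{DF}.

\begin{lemma}\label{le:extend}
Let $C$ be a closed square, $E\subset\inte C$ a concentric closed square and $\Delta\subset\inte C$ a closed topological disk. Let $\lambda$ be an $\mathbb{OU}$-measure on $C$ with $\lambda(C)=\mu(C)$. Every orientation preserving homeomorphism $w\colon\Delta\to E$ that sends $\lambda|_\Delta$ to $\mu|_E$ extends to a homeomorphism of $C$ that fixes $\partial C$ pointwise and sends $\lambda$ to $\mu|_C$.
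\end{lemma}

\begin{proof}
By the Schoenflies theorem (cf.\ \cite{Moise}), the closed region between two nested Jordan curves is an annulus. This applies to $C\setminus\inte\Delta$ and to $A=C\setminus\inte E$. Since orientation preserving homeomorphisms of the circle are isotopic, $w$ extends to a homeomorphism $\widetilde w$ of $C$ that fixes $\partial C$ pointwise. The restrictions of $\widetilde w_*\lambda$ and $\mu$ to $A$ are $\mathbb{OU}$-measures of equal mass. Compose $\widetilde w$ with the homeomorphism of $A$ given by Theorem~\ref{thm:OU}, extended to $E$ by the identity.
\end{proof}

\begin{proposition}\label{prop:few}
Let $f\in\cH^+$, $k\geqslant2$ and $0<\vep<1/(2k)$. There are homeomorphisms $u$ and $v$ of $X$, leaving every $C_i$ invariant, such that $g=vfu^{-1}$ belongs to $\cH^+$ and every element of $\cM_g(X)$ is at distance at most $\vep$ from $\cK_k$.
\end{proposition}

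\begin{proof}
We begin with the argument of Lax \cite{Lax}. As $f$ preserves area, the image of any $j$ open squares of the grid meets at least $j$ open squares. By Hall's marriage theorem, there is a permutation $\tau$ with $f(\inte C_i)\cap\inte C_{\tau(i)}\neq\emptyset$ for all $i$. Choose small closed squares $D_i\subset\inte C_i$, all of the same size and parallel to the grid, with $f(D_i)\subset\inte C_{\tau(i)}$.

Let $E_i$ be the square formed by the points of $C_i$ at distance at least $\vep$ from $\partial C_i$. Put $D=\bigcup_iD_i$ and $E=\bigcup_iE_i$, and let $w\colon D\to E$ map each $D_i$ onto $E_i$ by an orientation preserving similarity. Fix an irrational number $\alpha$. Let $T\colon E\to E$ translate each $E_i$ onto $E_{\tau(i)}$ and then slide every loop counterclockwise along itself by the fraction $\alpha$ of its length. If $r$ is the half-side of a loop and $\theta\in\mathbb R/\mathbb Z$ is the normalized arclength from its upper right corner, the area element is $8r\,dr\,d\theta$ and the slide is $\theta\mapsto\theta+\alpha$. So $T$ is a homeomorphism that preserves area and orientation.

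Let $\lambda$ be the measure on $X$ whose density with respect to $\mu$ is
$$\frac{\mu(E_1)}{\mu(D_1)}\quad\text{on }D\qquad\text{and}\qquad\frac{\mu(C_1\setminus E_1)}{\mu(C_1\setminus D_1)}\quad\text{on }X\setminus D.$$
Then $f_*\lambda$ has the same two densities on $f(D)$ and on its complement. As $f(D)\cap C_{\tau(i)}=f(D_i)$, both $\lambda$ and $f_*\lambda$ give mass $1/k^2$ to every square of the grid. Moreover, $w$ sends $\lambda|_D$ to $\mu|_E$, and $Twf^{-1}$ sends $(f_*\lambda)|_{f(D)}$ to $\mu|_E$. Applying Lemma~\ref{le:extend} twice in each square, we obtain homeomorphisms $u$ and $v$ of $X$ that fix $\Sigma$ pointwise, leave every $C_i$ invariant and satisfy
$$u=w\ \text{ on }D,\qquad u_*\lambda=\mu,\qquad v=Twf^{-1}\ \text{ on }f(D),\qquad v_*f_*\lambda=\mu.$$
Hence $g=vfu^{-1}$ belongs to $\cH^+$ and equals $T$ on $E$.

Let $\nu$ be ergodic for $g$. Since $g(E)=E$, the mass $\nu(E)$ is $0$ or $1$.
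\begin{itemize}
\item If $\nu(E)=0$, we can transport $\nu$ onto $\Sigma$ moving no point by more than $\vep$. So $\nu$ is within $\vep$ of $\cK_k$.
\item If $\nu(E)=1$, let $m$ be the order of $\tau$. The map $T^m$ acts on each loop in $E$ as the irrational rotation by $m\alpha$. Thus the empirical measures of any point of $E$ converge to an average of $m$ loop measures, and $\nu\in\cK_k$ by Birkhoff's theorem.
\end{itemize}
The closed $\vep$-neighborhood of $\cK_k$ is convex by \eqref{eq:convex}. It contains $\cM_g^{\mathrm{erg}}(X)$, and therefore also its closed convex hull $\cM_g(X)$.
\end{proof}

\subsection{Estimate of the lower metric order}

For $j\in\mathbb N$, let $\cV_j$ be the interior of
$$\Big\{g\in\cH^+\colon\ S_{\cM_g(X)}(\delta)\leqslant\exp\big(\delta^{-1-1/j}\big)\ \text{ for some }\delta\in\,]0,1/j[\,\Big\}.$$
We claim that $\cV_j$ is dense in $\cH^+$. Let $\cU\subset\cH^+$ be open and $f\in\cU$. The maps $u$ and $v$ of Proposition~\ref{prop:few} move points by at most $\sqrt2/k$. We may thus fix $k$ so large that the map $g$ given by that proposition lies in $\cU$ for every choice of $\vep$. Next, by \eqref{eq:K}, we choose $\vep<\min\{1/(2k),1/(5j)\}$ such that
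$$S_{\cK_k}(\vep)\,\leqslant\,\exp\big((5\vep)^{-1-1/j}\big).$$

If $g_\ell\to g$, every accumulation point of a sequence $\nu_\ell\in\cM_{g_\ell}(X)$ is $g$-invariant. So, for all $g'$ near $g$, the set $\cM_{g'}(X)$ lies within $2\vep$ of $\cK_k$. By the triangle inequality,
$$S_{\cM_{g'}(X)}(5\vep)\,\leqslant\,S_{\cK_k}(\vep).$$
Hence $g\in\cU\cap\cV_j$, which proves the claim.

Every $f\in\bigcap_j\cV_j$ satisfies $\lmo(\cM_f(X),W_p)\leqslant1$. The intersection of this set with the set $\mathfrak R\subset\Homeo_\mu(X,d)$ of Theorem~\ref{thm:1} is a dense $G_\delta$ subset of $\cH^+$ on which all the inequalities of Theorem~\ref{thm:2} hold. \qed

\end{document}
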